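\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\sl Step #1}\ }
\newcommand{\pf}[1]{\noindent\textbf{Proof of #1.}\ }

\begin{document}

\title{SELF-SIMILARITY FOR BALLISTIC AGGREGATION\\ WITH IMPULSION DEPENDENT RATES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ballistic aggregation equation with rate $|p-p'|^\gamma$. Convergence to self-similarity was known for $\gamma=0$ and was thought to fail for $\gamma=2$. For $\gamma=2$ we prove that the joint distribution of mass and impulsion converges to a universal self-similar solution in every dimension $d\ne2$, and we find its exact scales. In dimension three the impulsion scale is $t^{(1+2\sqrt2)/4}(\log t)^{-3/(2\sqrt2)}$. In dimension two self-similarity fails, and we find the limit law which replaces it. For the impulsion distribution we also construct self-similar solutions for all $0<\gamma<2$ and $d\ge2$, and we prove convergence of radial solutions when $\gamma$ is small and $d\ge3$.
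\end{abstract}

\section{Introduction}

In ballistic aggregation a particle is described by its mass and its impulsion, $y=(m,p)\in Y=(0,\infty)\times\R^d$. Two particles $y,y'$ merge into the particle $y+y'$ at a rate $a(y,y')$. The particle distribution $f(t)$ is a nonnegative measure on $Y$ which satisfies $f(0)=f_{in}$ and
\begin{equation}\label{eq}
\frac d{dt}\int\psi\,f=\frac12\iint a(y,y')\,[\psi(y+y')-\psi(y)-\psi(y')]\,f\,f'
\end{equation}
for bounded continuous $\psi$. This paper deals with the rates
$$
a(y,y')=|p-p'|^\gamma,\qquad 0\le\gamma\le2 .
$$
Test functions of $p$ alone then give a closed equation on $\R^d$, which we call the impulsion equation. We write $M_\alpha=\int|p|^\alpha f$. All solutions and test functions are even in $p$.

Escobedo and Mischler \cite{EM} sorted the possible results on the long time behaviour of (\ref{eq}) into four levels: upper bounds on moments, two-sided bounds, existence of self-similar solutions, and convergence to them. They reached the last level for $\gamma=0$, $d=1$ \cite[Section 5]{EM}, where the equation can be solved explicitly; see also \cite{KB}. For general $\gamma$ they reached the second level \cite[Section 3]{EM}. Namely, for an even finite measure $f_{in}$ with $M_{2n}<\infty$, $n\ge2$ an integer, the impulsion equation has a unique even, weakly continuous solution with $M_{2n}$ locally bounded. This solution is radial if $f_{in}$ is, and $M_\gamma(t)\asymp1/t$. For $\gamma=2$, $d=1$ they found that $M_0$, $M_2$ and $M_4$ do not fit a common scaling, and concluded that the solutions are not self-similar. The impulsion equation had appeared before in work of Trizac and Krapivsky \cite{TK}, who computed the decay of the density for $\gamma=2$ and measured anomalous exponents for $\gamma=1$. We know of no earlier result on convergence to self-similarity for $\gamma>0$.

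Our results are as follows.

In Section 2 we treat $\gamma=2$ in all dimensions, with the mass variable and without radial symmetry. Convergence to self-similarity holds exactly when $d\ne2$ (Theorem \ref{T1}). This includes $d=1$. The moment computation of \cite{EM} does not detect the profile because its fourth moment is infinite.

In Section 3 we treat radial solutions of the impulsion equation for $0<\gamma<2$ (Theorem \ref{T2}). For $d\ge2$ and all these $\gamma$, a single scale governs the moments of order at least $\gamma$, and self-similar solutions exist. For $d\ge3$ and small $\gamma$, one of them attracts every radial solution with a finite sixth moment.

The main observation is that for $\gamma=2$ the Fourier--Laplace transform, desingularized as in \cite{MP}, turns (\ref{eq}) into the logarithmic diffusion equation, for which see \cite{V,H}. When $d\ge3$ the profile becomes a front of Fisher--KPP type in the logarithm of the Fourier variable, and the powers of $\log t$ in Theorem \ref{T1} are Bramson's corrections \cite{B}. We follow the plan of Nolen, Roquejoffre and Ryzhik \cite{NRR}, which is to find the solution far ahead of the front and then carry this information back. Our equation is quasilinear, degenerate and anisotropic, so we construct all the barriers here. That a fat tailed profile can hide behind non-scaling moments is known from inelastic Maxwell models \cite{BCT}. In Section 3 the fixed point argument is in the spirit of \cite{EMR,FL}, and the norm is a variant of the Fourier metrics of \cite{GTW}. Perturbations of a constant rate have been studied for related equations in \cite{CT,ABCLT}.

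We leave the following questions open.

\smallskip\noindent{\bf Open question 1.} Does convergence to self-similarity hold for all $0<\gamma<2$ and $d\ge2$, jointly in mass and impulsion?

\smallskip\noindent{\bf Open question 2.} What is the long time behaviour when $d=1$ and $0<\gamma<2$?

\smallskip
We finish with some conventions. By evenness, the integrand in (\ref{eq}) may be replaced by its average $\KK_\psi(y,y')$ over $p'\mapsto\pm p'$. If $\psi=\psi(p)$ satisfies $|D^j\psi|\le C|p|^{\alpha-j}$ for $j\le2$, with $\alpha\ge2$, then Taylor's formula gives
\begin{equation}\label{K}
|\KK_\psi|\le C\,|p'|^2\,|p|^{\alpha+\gamma-2}\qquad\hbox{for } |p'|\le|p| .
\end{equation}
By truncation, (\ref{eq}) holds for such $\psi$ whenever $M_\alpha$ is locally bounded. A self-similar solution may have infinitely many particles near the origin. For such a solution, (\ref{eq}) is understood with the integrand $\KK_\psi$ and with $\psi\in C^2_c(Y)$, or $\psi\in C_c^2(\R^d\setminus\{0\})$ for the impulsion equation.

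\section{The quadratic case $a=|p-p'|^2$}

We set $\MM=\int m\,f_{in}$ and $\Sigma(t)=\int p\otimes p\,f(t)$. For $d\ne2$ we define two exponents:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & d=1 & d=3 & d=4 & d\ge5\\ \hline
\beta & -1/4 & (1+2\sqrt2)/4 & 3/2 & (d-1)/2\\
\delta & 0 & 3/(2\sqrt2) & 1/4 & 0
\end{array}
$$

\begin{theo}\label{T1}
Let $\gamma=2$. Let $f_{in}$ be even, with $\int(1+m+|p|^4)f_{in}<\infty$ and $\Sigma(0)$ positive definite. If $d=1$, assume also that $\int\cos(p\xi)f_{in}\to0$ as $|\xi|\to\infty$, which holds if $f_{in}\in L^1$. Let $f$ be the even solution of (\ref{eq}) with $M_4$ locally bounded.

\smallskip
(i) Let $d\ne2$. There are a measure $\varphi_d$ on $Y$, depending only on $d$, and a number $\lambda>0$, depending on $f_{in}$, such that with
$$
L(t)=\lambda\,t^\beta(\log t)^{-\delta},\qquad N(t)=t\,L(t)^2,
$$
we have, for every continuous $\psi$ with $|\psi|\le C(m+|p|^2)$,
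\begin{equation}\label{conv}
N(t)\int\psi\Big(\frac m{\MM N(t)},\frac p{L(t)}\Big)f(t)\longrightarrow\int\psi\,\varphi_d\qquad\hbox{as }t\to\infty .
\end{equation}
In particular $\int m\,\varphi_d=1$ and $\int|p|^2\varphi_d=d/2$. The formula
$$
\int\psi\,\varphi(t)=t^{-1-2\beta}\int\psi(t^{1+2\beta}m,t^\beta p)\,\varphi_d
$$
defines a self-similar solution of (\ref{eq}).

\smallskip
(ii) Let $\alpha\ge2$. For $d=1$ and $d=3$, $\int|p|^\alpha\varphi_d$ is finite if and only if $\alpha<2+\sqrt2$. For $d=4$ it is finite if and only if $\alpha<4$.

\smallskip
(iii) Let $d=2$. The function $V(z)=2\int(1-\cos pz)\,\varphi_1$ increases continuously from $0$ to $1$ on $[0,\infty)$, and for all $z>0$
\begin{equation}\label{conv2}
\frac1{M_2(t)}\int_{\log|p|\le z\sqrt{\log t}}|p|^2f(t)\longrightarrow V(2z).
\end{equation}
Hence, for any function $L(t)$ and any $K$, the proportion of $M_2(t)$ carried by $\{L/K\le|p|\le KL\}$ tends to $0$.
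\end{theo}

\begin{rem}\rm
(i) The solution is constructed by truncating the rate as in \cite[Section 3]{EM}. The mass variable causes no loss of compactness, since neither the total mass nor the number of particles with $m\le\eps$ can increase. Uniqueness follows from the maximum principle below.

(ii) If $\Sigma(0)$ is singular, the impulsions stay in its range, and the theorem applies in that subspace.

(iii) Some extra assumption is needed when $d=1$. If $p=\pm1$ initially, then $p\in\{-1,0,1\}$ forever.
\end{rem}

\subsection{Reduction to a parabolic equation}

The test functions $p\otimes p$, $1$ and $|p|^4$ give
$$
\Sigma'=-2\Sigma^2,\qquad M_0'=-M_2M_0,\qquad M_4'=2M_2M_4-4\int|p|^2\,(p\cdot\Sigma p)\,f .
$$
Thus $\Sigma(t)=(\Sigma(0)^{-1}+2t)^{-1}\le I/(2t)$, and for $t\ge1$
\begin{equation}\label{mom}
\Sigma=\frac I{2t}+O(t^{-2}),\qquad M_0\asymp t^{-d/2},\qquad M_4\asymp t^{d-2}.
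\end{equation}
For $\zeta\ge0$ and $\xi\in\R^d$ let
$$
u(t,\zeta,\xi)=\int(1-e^{-\zeta m}\cos p\cdot\xi)\,f(t).
$$
With $\psi=1-e^{-\zeta m-ip\cdot\xi}$ the bracket in (\ref{eq}) equals $-\psi(y)\psi(y')$. Moreover $\int|p|^2\psi f=M_2-\Delta u$ and $\int p\,\psi f=i\nabla u$, with derivatives taken in $\xi$. So for each $\zeta$ the function $u$ is a classical solution of
\begin{equation}\label{pde}
u_t=u\,\Delta u-|\nabla u|^2-M_2(t)\,u .
\end{equation}
Equivalently, $M_0/u$ solves $w_\tau=\Delta\log w$ in the time $\tau=\int_0^tM_0$. We record three consequences.

First, $|\Delta u|\le M_2$ and $|\nabla u|^2\le2M_2u$. Hence $|u_t|\le4M_2u$, and the set where $u>0$ does not depend on $t$.

Second, at $\xi=0$ and for $\zeta>0$,
\begin{equation}\label{xi0}
\partial_t\log u(t,\zeta,0)=-\int|p|^2(1-e^{-\zeta m})f .
\end{equation}
Integrating in time and letting $\zeta\to0$ shows that the mass is conserved.

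Third, the difference $w$ of two solutions of (\ref{pde}), whose half sum is $\tilde u$, satisfies
\begin{equation}\label{lin}
w_t=\LL w:=\tilde u\,\Delta w-2\nabla\tilde u\cdot\nabla w+(\Delta\tilde u-M_2)\,w .
\end{equation}
We have $\LL1\le0$, and $\LL(1+|\xi|^2)\le C(1+|\xi|^2)$ locally in time. So the maximum principle on $\R^d$ holds for subsolutions of (\ref{lin}) which are bounded above.

For $\zeta=0$ we use the variables $t=e^{4\sigma}$ and $\xi=e^s\omega$, with $\sigma\ge0$ and $|\omega|=1$, and the unknowns
$$
q=1-u/P\in(0,1],\qquad h=-\log(1-q)\in(0,\infty],\qquad\hbox{where } P=\tfrac12\,\xi\cdot\Sigma(t)\xi .
$$
Let $b=2(d-2)$ and $\DD=|\xi|^2\Delta=\partial_s^2+(d-2)\partial_s+\Delta_\omega$. Since $P$ also solves (\ref{pde}), we obtain
\begin{align}
q_\sigma&=(1-q)(\rho\,\DD q+\tilde b\,q)+\rho\,|\nabla_{s,\omega}q|^2,\label{eqq}\\
h_\sigma&=\rho\,e^{-h}\DD h+\tilde b\,(1-e^{-h})\qquad\hbox{where }h<\infty.\label{eqh}
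\end{align}
Here $\rho=4tP/|\xi|^2$ and $\tilde b=4t(\Delta P-|\nabla P|^2/P)$, so that
$$
0<\rho\le1,\qquad |\rho-1|+|\tilde b-b|\le Ce^{-4\sigma}.
$$

A bar denotes the average over $\omega$. We have $P-u=\int F(p\cdot\xi)f$, where $F(x)=\cos x-1+x^2/2$ satisfies $F\asymp\min(x^2,x^4)$ and $|xF'|+|x^2F''|\le CF$. Therefore
\begin{equation}\label{qbar}
q+|\nabla_{s,\omega}q|+|\nabla_{s,\omega}^2q|\le C\bar q,\qquad
\bar q\asymp t\int|p|^2\min(1,|p|^2|\xi|^2)f\le Ct^{d-1}|\xi|^2 .
\end{equation}

\subsection{The impulsion scale when $d\ge3$}

Let $k=\sqrt2$ if $d=3$ and $k=2$ if $d\ge4$. We set
$$
c=4\beta=k+d-2+\frac bk,\qquad \nu=c-2k-(d-2)=(d-4)_+,\qquad\kappa=\frac cb>\frac1k,\qquad n=k\delta .
$$
Thus $n=3/2$ for $d=3$, $n=1/2$ for $d=4$, and $n=0$ for $d\ge5$.

\begin{lem}\label{Lwave}
The equation
\begin{equation}\label{wave}
cH'=e^{-H}\big(H''+(d-2)H'\big)+b\,(1-e^{-H})
\end{equation}
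has a positive solution $H(\theta)$ on $\R$ such that, with $J=H'/(1-e^{-H})$ and some $c_0>0$,
\begin{equation}\label{J}
\frac1\kappa<J<k,\qquad H''\le JH',\qquad \nu+2(k-J)\ge\frac{c_0}{1+\theta_-},\qquad e^{-H}\le Ce^{-\theta/\kappa}.
\end{equation}
As $\theta\to-\infty$, $H\sim e^{k\theta}$ if $d\ge5$, and $H\sim|\theta|e^{k\theta}$ if $d=3,4$.
\end{lem}

\pf{Lemma \ref{Lwave}} With $\Phi=1-e^{-H}$, equation (\ref{wave}) is the system
$$
\Phi'=\Phi(1-\Phi)J,\qquad(1-\Phi)J'=G(\Phi,J):=cJ-b-(d-2)(1-\Phi)J-(1-\Phi)^2J^2 .
$$
For $0<\Phi<1$ and $J>0$ we have $G_\Phi>0$. Also $G(0,k-j)=-j(j+\nu)$. In particular $G(\Phi,k)>0$, while clearly $G(\Phi,1/\kappa)<0$. So the strip $1/\kappa<J<k$ is invariant, for decreasing $\Phi$, under
$$
\frac{dJ}{d\Phi}=\frac G{J\,\Phi\,(1-\Phi)^2}.
$$
Letting the starting value of $\Phi$ tend to $1$, we obtain a solution in the strip on all of $(0,1)$. It defines $H$ on $\R$, up to translation.

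Along this solution $G<0$. Indeed $G$ can only cross $0$ upwards. If it were positive somewhere, $J$ would increase from there on and $G$ would have a positive limit at $\Phi=1$, so $J$ would be unbounded. Hence $J$ decreases, and $H''/H'=J'/J+(1-\Phi)J\le J$. The limit of $J$ at $\Phi=0$ must be a zero of $G(0,\cdot)$, so it is $k$. The last bound in (\ref{J}) follows from $(\log(e^H-1))'=J$. The third is obvious if $\nu>0$. If $\nu=0$, then $j=k-J$ is increasing and $(1-\Phi)j'\le j^2$. This gives $1/j\le C(1+|\theta|)$ for $\theta\le0$, which proves the third bound.

As $\theta\to-\infty$ we have $H'/H\to k$ and $H''-(2k+\nu)H'+k(k+\nu)H=O(H^2)$. Variation of constants gives $H=(a_0+a_1\theta)e^{k\theta}+O(e^{(k+\eps)\theta})$ and the differentiated expansion for $H'$. Here $(a_0,a_1)\ne0$, and $a_1=0$ if $\nu>0$. If $\nu=0$ then $a_1\ne0$, because $j$ is not exponentially small. A translation normalizes the leading coefficient. \qed

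\begin{lem}\label{Lfront}
There is $\lambda>0$ such that $h(\sigma,x-\log L,\omega)\to H(x)$ as $\sigma\to\infty$, locally uniformly in $(x,\omega)$. Moreover, for large $t$,
\begin{equation}\label{tail}
\bar q\le C\,L(t)\,|\xi| .
\end{equation}
\end{lem}

\pf{Lemma \ref{Lfront}} Let $z=-s-c\sigma$ and $\phi=e^{kz}q$. By (\ref{eqq}) and (\ref{qbar}), in the variables $(\sigma,z,\omega)$,
\begin{equation}\label{eqphi}
\phi_\sigma=\phi_{zz}+\nu\phi_z+\Delta_\omega\phi+E,\qquad|E|\le C(\bar q+e^{-4\sigma})\,\bar\phi ,
\end{equation}
and, with $\mu=2-k$,
\begin{equation}\label{rough}
\phi\le\min\big(e^{kz},\,Ce^{-\mu z+\mu^2\sigma}\big).
\end{equation}

\step{1. An upper bound.} We claim that
\begin{equation}\label{up}
\phi\le C,\qquad\hbox{and}\qquad\phi\le C\sigma^{-n}(\log\sigma)^3(1+z_+)\quad\hbox{for }\sigma\ge2 .
\end{equation}
For $d\ge5$ this is contained in (\ref{rough}). For $d=3,4$, fix a large $S$ and put $B=4\log S$. On $\{0\le\sigma\le S,\ z\ge-B/2\}$ consider the following solution of the heat equation:
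$$
\phi^*=S^{-2}+K\,\Gamma(\sigma+B^2,z+B),\qquad
\Gamma(\tau,r)=\begin{cases}B^2r\,\tau^{-3/2}e^{-r^2/4\tau}&(d=3),\\ {\rm erf}\big(r/(2\sqrt\tau)\big)&(d=4).\end{cases}
$$
Take $K$ large, independent of $S$. Then (\ref{rough}) gives $\phi<\phi^*$ at $z=-B/2$, for all large $z$, and at $\sigma=0$. For $d=3$ the last point uses $e^{-\mu B}=o(S^{-2})$.

As $S\to\infty$ we have $|\phi^*_z|+|\phi^*_{zz}|=o(1)\phi^*$ uniformly. For $d=4$ this follows from $|\partial_r^j\Gamma|\le Cr^{-j}\Gamma$ and $r\ge B/2$. For $d=3$ we have $|\partial_r^j\Gamma|\le C(1/r+r/\tau)^j\Gamma$, which suffices when $r\le\tau B^{-1/4}$. For larger $r$ these derivatives are $O(e^{-B^{3/2}/8})=o(S^{-2})$.

Let $q^*=\exp(C_1(1-e^{-4\sigma}))\,e^{-kz}\phi^*$. Then $\DD q^*+bq^*=(ck+o(1))q^*$ and $q^*_s=(k+o(1))q^*$. Since $ck>k^2$, wherever $q^*\le1$ the right side of (\ref{eqq}) evaluated at $q^*$ is at most $\DD q^*+bq^*+Ce^{-4\sigma}q^*$. This is less than $q^*_\sigma$ if $C_1$ is large. So $q$ cannot touch $q^*$ from below, and $q\le q^*$. Taking $\sigma=S$, and using $\phi\le S^{-2}$ for $z\le-B/2$, we obtain (\ref{up}).

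\step{2. The angular variable.} By Step 1, $\bar q\le C\min(1,e^{-kz})$ and $|E|\le C(e^{-z/2}+e^{-4\sigma})$. On functions of mean zero, the heat semigroup of the sphere decays like $e^{-(d-1)\sigma}$ in the supremum norm. The semigroup of $\partial_z^2+\nu\partial_z$ multiplies $e^{-z/2}$ by $e^{(1/4-\nu/2)\sigma}$. Duhamel's formula then gives
\begin{equation}\label{ang}
|\phi-\bar\phi|\le C(e^{-z/2}+e^{-\sigma}).
\end{equation}

\step{3. The leading edge.} We claim that there is $\alpha_*>0$ such that, when $\sigma\to\infty$ and $z\sim\sigma^{1/4}$,
\begin{equation}\label{edge}
\bar\phi\sim\alpha_*\quad(d\ge5),\qquad\bar\phi\sim\alpha_*\,z\,\sigma^{-n}\quad(d=3,4).
\end{equation}
For $d\ge4$, Taylor's formula at $\xi=0$ shows that $A(\sigma)=\lim_{z\to\infty}\bar\phi(\sigma,z)$ exists, and $A\asymp t^{2-d}M_4\asymp1$.

Let $d\ge5$, so that $\nu\ge1$. We apply Duhamel's formula on the line, starting at a time $\sigma_0$. The term coming from $\bar\phi(\sigma_0)$ tends to $A(\sigma_0)$, and the source contributes $O(e^{-z/2}+e^{-4\sigma_0})$. So the upper and lower limits of $\bar\phi$ lie within $Ce^{-4\sigma_0}$ of $A(\sigma_0)$. Since $\sigma_0$ is arbitrary, they are equal and positive.

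Let $d=3,4$. The function $\tilde\phi=(1-e^{-z})\bar\phi$ vanishes at $z=0$. Since $|\bar\phi_z|\le C\bar\phi$ by (\ref{qbar}), for $z>0$ it satisfies
$$
\tilde\phi_\sigma=\tilde\phi_{zz}+\tilde E,\qquad|\tilde E|\le C(e^{-z}+e^{-4\sigma})\bar\phi\le C(1+\sigma)^{-n+1/8}e^{-z/2}+Ce^{-3\sigma-\mu z}.
$$
The Dirichlet heat kernel $\mathcal G_\tau(z,z')$ of the half line satisfies
$$
\mathcal G_\tau\le Czz'\tau^{-3/2},\qquad\int_0^\infty\mathcal G_\tau\,dz'\le\min(1,Cz\tau^{-1/2}),\qquad\int_0^\infty\mathcal G_\tau\,d\tau\le z' .
$$
In Duhamel's formula the times in $[\sigma/2,\sigma]$ therefore contribute $O(\sigma^{-n+1/8})=o(z\sigma^{-n})$.

If $d=4$ we start at $\sigma_0$. The datum contributes $(A(\sigma_0)+o(1))z/\sqrt{\pi\sigma}$, and the times in $[\sigma_0,\sigma/2]$ contribute $O(z\sigma^{-7/8}+e^{-3\sigma_0}z\sigma^{-1/2})$. We conclude as for $d\ge5$.

If $d=3$ we start at $0$. Now $z|\tilde E|$ is integrable in $(\sigma,z)$, and $\sigma^{3/2}z^{-1}\mathcal G_{\sigma-\sigma'}(z,z')\to z'/(2\sqrt\pi)$ for fixed $(\sigma',z')$. By dominated convergence, $\sigma^{3/2}\bar\phi/z$ tends to the number $\alpha_*$ given by
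$$
2\sqrt\pi\,\alpha_*=\int_0^\infty z\,\tilde\phi(0,z)\,dz+\iint z\tilde E=\lim_{\sigma\to\infty}\int_0^\infty z\,\tilde\phi(\sigma,z)\,dz .
$$
It remains to see that $\alpha_*>0$. On the whole line, $\bar\phi_\sigma\ge\bar\phi_{zz}-C(\min(1,e^{-kz})+e^{-4\sigma})\bar\phi$. Let $\chi$ solve $\chi''=C\min(1,e^{-kz})\chi$, with $\chi=e^{\sqrt Cz}$ for $z\le0$. It is positive and grows at most linearly. Integration by parts gives $\frac d{d\sigma}\int\chi\bar\phi\ge-Ce^{-4\sigma}\int\chi\bar\phi$, so $\int\chi\bar\phi$ stays away from $0$. By (\ref{up}), the part of this integral over $z\le1$ tends to $0$. Hence $\alpha_*>0$.

\step{4. From the leading edge to the front.} We choose $\lambda$ so that
$$
\log L=c\sigma-\frac nk\log\sigma+\frac1k\log\alpha_*,
$$
and we set $x=s+\log L$ and $R=\sigma^{1/4}$. Then $e^{kx}=\alpha_*\sigma^{-n}e^{-kz}$. By (\ref{ang}), (\ref{edge}) and Lemma \ref{Lwave},
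\begin{equation}\label{match}
h\sim H(-R)\qquad\hbox{at }x=-R,\hbox{ uniformly in }\omega .
\end{equation}
Fix a small $\eps>0$, and let $X=R/\eps$ and $\Psi=-\kappa\log(1-x/X)$. For $-R\le x<X$ we have $\Psi_x\ge\kappa/(2X)$ and $\Psi_{xx}=\Psi_x^2/\kappa$. Let $K(\sigma)$ decrease to $2\kappa\eps$, with $|K'|\le1/\sigma$. Since $1/\sigma$ is not integrable, the initial value of $K$ may be as large as we wish. The barriers are
$$
h^\pm=H\big(x\pm(\Psi+K)\big).
$$
The upper one is defined for $-R\le x<X$. In the lower one we replace $\Psi$, for $x\ge X-\kappa$, by its tangent line of slope $1$. So $h^-$ is defined for all $x\ge-R$, and it is constant in $x$ for $x\ge X-\kappa$.

Let $\mathcal N^\pm$ be the left side minus the right side of (\ref{eqh}), evaluated at $h^\pm$. Each of the three terms in (\ref{wave}) is $O(H')$, and $|\partial_\sigma\Psi|\le CX\Psi_x/\sigma$. Hence
\begin{align*}
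\pm\frac{\mathcal N^\pm}{H'\,\Psi_x}
&=c-\rho\,e^{-H}\Big[d-2+\frac{H''}{H'}(2\pm\Psi_x)+\frac{\Psi_{xx}}{\Psi_x}\Big]+O(X/\sigma)\\
&\ge c-e^{-H}\big[d-2+J\,(2\pm\Psi_x)+\Psi_x/\kappa\big]-o(1/X).
\end{align*}
For the lower sign this is at least $(k-1/\kappa)\Psi_x-o(1/X)$, which is positive. For the upper sign the argument of $H$ is at least $-R$, so (\ref{J}) gives the lower bound
$$
\frac{c_0}{1+R}-2k\,e^{-H}\Psi_x-o(1/X).
$$
Now $e^{-H}\Psi_x\le2\kappa/X=2\kappa\eps/R$ for large $\sigma$. This is clear for $x\le X/2$, and for $x\ge X/2$ it follows from $e^{-H}\le Ce^{-X/(2\kappa)}(1-x/X)$. So, for $\eps$ small, $h^+$ is a strict supersolution and $h^-$ is a strict subsolution for $\sigma\ge\sigma_0$, where $\sigma_0$ does not depend on $K$.

At $x=-R$ we have $\Psi+K\ge\kappa\eps$. By (\ref{match}), $h^-<h<h^+$ there if $\sigma_0$ is large. The function $h$ is finite for $x\le X$, because $e^X/L\to0$ and $u>0$ on a fixed punctured ball, while $h^+\to\infty$ as $x\to X$. As $x\to\infty$ we have $h\to\infty$, because $u\le2M_0$, while $h^-$ stays bounded. Finally we take $K(\sigma_0)$ so large that $h^-<h<h^+$ at $\sigma_0$.

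A first contact would thus occur at an interior point, which the strict inequalities exclude. At the junction $x=X-\kappa$ of $h^-$ one uses one-sided second derivatives. So $h^-\le h\le h^+$ for all $\sigma\ge\sigma_0$. For bounded $x$ the barriers tend to $H(x\pm2\kappa\eps)$, and letting $\eps\to0$ gives the convergence.

The bound (\ref{tail}) reads $\bar q\le Ce^x$. It is trivial for $x\ge0$, and it follows from $q\le h^+$ for $-R\le x\le0$. For $x\le-R$, (\ref{up}) gives $q\le C(\log\sigma)^3|x|e^{kx}\le Ce^x$. \qed

\subsection{Compactness of the rescaled solutions when $d\ne2$}

We first prove (\ref{tail}) for $d=1$. Here $M_2=1/(2(t+t_0))$ and $M_0=A(t+t_0)^{-1/2}$, with constants $t_0,A>0$. We choose $\lambda=(2A)^{-1/2}$. In the time $\tau=\int_0^tM_0$, the function $v=u/M_0$ solves
\begin{equation}\label{eqv}
v_\tau=v\,v_{\xi\xi}-v_\xi^2 ,
\end{equation}
and $P/M_0=\xi^2/(2(\tau+\tau_0))$ with $\tau_0=2A\sqrt{t_0}$.

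Let $\zeta=0$. Initially $v\to1$ at infinity, and the zeros of $v$ form a group, so $v$ vanishes only at $\xi=0$. Hence, for $C$ large, at $\tau=0$ the function $v$ lies above the $C^2$ function
$$
\underline v=\xi^2\big(\sqrt{2(\tau+\tau_0)}+C|\xi|\big)^{-2}.
$$
This is a subsolution of (\ref{eqv}), because $(1/\underline v)_\tau\ge2/\xi^2\ge-(\log\underline v)_{\xi\xi}$. So $v\ge\underline v$ at all times, and $q\le C|\xi|/\sqrt\tau$. This is (\ref{tail}).

\smallskip
Now let $d\ne2$. Let $f^T(t)$ be $N(T)$ times the image of $f(Tt)$ under the map $(m,p)\mapsto(m/(\MM N(T)),\,p/L(T))$. It is a solution of (\ref{eq}) with mass $1$, and we call $u^T$ its transform. Let $\bar Y=[0,\infty)\times\R^d$.

\begin{lem}\label{Lcomp}
The measures $(m+|p|^2)f^T(1)$, for $T$ large, are tight on $\bar Y$. Every sequence $T\to\infty$ has a subsequence along which $u^T$ converges, locally uniformly for $t>0$ and with two $\xi$-derivatives, to a solution $U$ of (\ref{pde}) with $M_2=d/(2t)$. Moreover
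\begin{equation}\label{small}
|U(t,\zeta,\xi)-U(t,0,\xi)-\zeta|\le\zeta\,\varpi\big(t^{1+2\beta}\zeta+t^\beta|\xi|\big),
\end{equation}
where $\varpi\le2$ and $\varpi(0+)=0$.
\end{lem}

\pf{Lemma \ref{Lcomp}} By (\ref{qbar}) and (\ref{tail}), there is $t_1$ such that $\int_{|p|>rL}|p|^2f\le C/(tr)$ for all $r>0$ and $t\ge t_1$. With $r=(\zeta N)^{-1/3}$ we get
$$
\int|p|^2(1-e^{-\zeta m})f\le r^2L^2\zeta\MM+\frac C{tr}\le\frac Ct\,(\zeta N(t))^{1/3}.
$$
Since $1+2\beta>0$, integration of (\ref{xi0}) gives $u(t,\zeta,0)\ge u(t_1,\zeta,0)\exp(-C(\zeta N(t))^{1/3})$. On the other hand
$$
\int_{m>1/\zeta}m\,f(t)\le e\,\big(\MM-u(t,\zeta,0)/\zeta\big).
$$
For $\zeta=\eps/N(t)$ the right side therefore tends to $0$ with $\eps$, uniformly in $t\ge t_1$. The two tail bounds give the tightness.

It follows that $u^T$ and its first two $\xi$-derivatives are locally equicontinuous in $(\zeta,\xi)$. By (\ref{pde}), $u^T_t$ is locally bounded. Ascoli's theorem and interpolation give the convergence. Finally $u^T(t,\zeta,\xi)-u^T(t,0,\xi)=\int(1-e^{-\zeta m})\cos(p\cdot\xi)f^T(t)$, so (\ref{small}) follows from the tightness at time $Tt$. \qed

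Every such limit has a unique L\'evy--Khintchine representation
\begin{equation}\label{LK}
U(t,\zeta,\xi)=c_1(t)\,\zeta+\xi\cdot C_2(t)\xi+\int_{\bar Y\setminus\{0\}}(1-e^{-\zeta m}\cos p\cdot\xi)\,\varphi(t).
\end{equation}
Here $\varphi(t)$ is the limit of $f^T(t)$ away from the origin, and $c_1,C_2\ge0$ record the mass and the second moment which concentrate at the origin. Part (i) of Theorem \ref{T1} reduces to two facts:
\begin{itemize}
\item[(a)] $U$ depends neither on the subsequence nor on $f_{in}$;
\item[(b)] $c_1=0$, $C_2=0$, and $\varphi(t)$ does not charge $\{m=0\}$.
\end{itemize}
Indeed, with the tightness they give (\ref{conv}) for $\varphi_d=\varphi(1)$. Replacing $T$ by $tT$ in (a) gives
\begin{equation}\label{ss}
U(t,\zeta,\xi)=t^{-1-2\beta}\,U(1,t^{1+2\beta}\zeta,t^\beta\xi).
\end{equation}
And for $\psi\in C_c^2(Y)$ Taylor's formula gives $|\KK_\psi|\le C(m+|p|^2)(m'+|p'|^2)$, so (\ref{eq}) passes to the limit.

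\subsection{Proof of parts (i) and (ii) of Theorem \ref{T1} when $d\ge3$}

\step{1. Proof of (a).} By Lemma \ref{Lfront}, every limit satisfies
\begin{equation}\label{U0}
U(t,0,\xi)=\frac{|\xi|^2}{4t}\exp\big(-H(\log(t^\beta|\xi|))\big).
\end{equation}
Fix $\zeta>0$, and let $w$ be the difference of two limits, which may come from different data. By (\ref{small}) and (\ref{U0}), $w$ is bounded. Moreover, for each $\eps>0$ we have $|w(t_0,\xi)|\le\eps+C_\eps t_0^{2\beta}|\xi|^2$ for all small $t_0$.

For $d\ge3$ and all real $x$ we have $2d(1-\cos x)-4x\sin x\le dx^2$. This is clear for $|x|\le\pi$, and otherwise $4d+4|x|\le dx^2$. We apply it with $x=p\cdot\xi$ under the integral defining $u^T$, and obtain
$$
2d\,u^T-4\,\xi\cdot\nabla u^T\le\int\big(2d\,\zeta m+d\,(p\cdot\xi)^2\big)f^T\le2d\,\zeta+\frac d{2t}|\xi|^2 .
$$
In the limit this gives $\LL|\xi|^2\le2d\zeta+d|\xi|^2/(2t)$. So $t^{d/2}(|\xi|^2+2d\zeta t)$ is a supersolution of (\ref{lin}), and so are the positive constants. Therefore, for $t\ge t_0$,
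$$
|w(t,\xi)|\le\eps+C_\eps\,t_0^{2\beta-d/2}\,t^{d/2}(|\xi|^2+2d\zeta t).
$$
Since $2\beta>d/2$, letting $t_0\to0$ and then $\eps\to0$ gives $w=0$.

\step{2. Proof of (b).} By (\ref{U0}), $U(t,0,\xi)=o(|\xi|^2)$ at infinity, so $C_2=0$. Let $U_0(t,\zeta)=U(t,\zeta,0)$. Equations (\ref{pde}) and (\ref{ss}) give
\begin{equation}\label{index}
\zeta\,\partial_\zeta\log U_0(1,\zeta)=1-\frac1{1+2\beta}\Big(\frac d2-\int|p|^2e^{-\zeta m}\varphi(1)\Big)\ge1-\frac d{2+4\beta}>0 .
\end{equation}
So $U_0\to\infty$ as $\zeta\to\infty$. Next, $0\le U-U_0\le|\xi|^2/(4t)$, and (\ref{pde}) implies
$$
\partial_t(U-U_0)\le-U_0\int|p|^2e^{-\zeta m}(1-\cos p\cdot\xi)\,\varphi(t).
$$
We integrate over $t\in[1,2]$ and let $\zeta\to\infty$. This shows that $\varphi(t)$ does not charge $\{m=0\}$ for almost all such $t$, hence for all $t$ by (\ref{ss}). The integral in (\ref{index}) then tends to $0$ as $\zeta\to\infty$. Thus $U_0=o(\zeta)$, and $c_1=0$.

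\step{3. The tails.} As in (\ref{qbar}), $1-e^{-H(\log r)}\asymp\int|p|^2\min(1,|p|^2r^2)\varphi_d$. For $2<\alpha<4$ we integrate this against $r^{1-\alpha}dr$. We find that the moment of order $\alpha$ is finite exactly when $\int_{-\infty}^0H(\theta)e^{(2-\alpha)\theta}d\theta<\infty$. The fourth moment is finite exactly when $H=O(e^{2\theta})$ at $-\infty$. Lemma \ref{Lwave} now gives (ii). \qed

\subsection{Proof of parts (i) and (ii) of Theorem \ref{T1} when $d=1$}

\step{1. Proof of (a).} Fix $\zeta>0$. With $L=L(T)$ and $N=N(T)$, let
$$
v^T(\tau,\xi)=v\Big(\frac\tau{L^2},\frac\zeta{\MM N},\frac\xi L\Big),\qquad W^T(\tau,\xi)=\int_0^\xi\frac{d\xi'}{v^T(\tau,\xi')} .
$$
By (\ref{eqv}), $W^T$ solves $W_\tau=W_{\xi\xi}/W_\xi$. On bounded time intervals, $W^T_\xi$, $1/W^T_\xi$ and $W^T_{\xi\xi}$ are bounded, because $0<v^T(\tau,0)\le v^T\le2$ and $v^T_\xi$ is bounded. So the comparison principle holds on $\xi\ge0$.

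We claim that, for every $\eps>0$,
\begin{equation}\label{W0}
\frac{W^T(0,\xi)}{\xi+c_\zeta}\to1\quad\hbox{uniformly for }\xi\ge\eps,\qquad\hbox{where }c_\zeta=\frac\pi{2\sqrt\zeta}.
\end{equation}
Recall that $L\to0$, and split the integral at $\eta L$ and $L/\eta$, with $\eta$ small. Near the origin $u(0,\zeta',\xi')\sim\MM\zeta'+\xi'^2/(4t_0)$. So, as $T\to\infty$ and then $\eta\to0$, the first part tends to
$$
\int_0^\infty\frac{M_0(0)\,d\xi}{\zeta/N+\xi^2/(4t_0L^2)}=c_\zeta .
$$
The second part is $O(L)$ for fixed $\eta$. In the third part the integrand is uniformly close to $1$. This proves (\ref{W0}).

If $W$ is a solution, so is $(1+\eps)W(\tau,(1+\eps)\xi+\eps)$. Increasing affine functions are solutions too. Hence, for $T$ and $T'$ large, (\ref{W0}) and the comparison principle give, for all $\tau,\xi\ge0$,
\begin{gather*}
W^T(\tau,\xi)\le(1+\eps)\,W^{T'}(\tau,(1+\eps)\xi+\eps),\\
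(1-\eps)(\xi-\eps)\le W^T(\tau,\xi)\le(1+\eps)(\xi+\eps+c_\zeta).
\end{gather*}
Here $W^{T'}$ may come from another initial datum.

Along a subsequence as in Lemma \ref{Lcomp}, $v^T(\tau,\xi)\to2\tau\,U(\tau^2,\zeta,\xi)$. This limit is positive: $U(t,\zeta,\xi)\ge U(t,\zeta,0)$, which increases with $\zeta$ and is positive for small $\zeta$ by (\ref{small}). So $W^T$ converges to $W=\int_0^\xi(2\tau U)^{-1}$. Letting $\eps\to0$ above, we see that all these limits coincide, which is (a), and that
\begin{equation}\label{Wb}
\xi\le W\le\xi+c_\zeta .
\end{equation}

\step{2. Proof of (b).} Since $v\le2$, the function $U(1,\cdot,\cdot)$ is bounded, so $c_1=0$ and $C_2=0$. As $\zeta\to\infty$, $U(1,\zeta,\xi)$ tends to $\int_{m>0}\varphi(1)+\int_{m=0}(1-\cos p\xi)\varphi(1)$. By (\ref{Wb}) this equals $1/2$ for all $\xi$. So $\varphi(1)$ does not charge $\{m=0\}$.

\step{3. The profile.} By (\ref{ss}), $V(z)=2U(1,0,z)$ solves
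\begin{equation}\label{V}
VV''-V'^2=-\tfrac12\,zV',\qquad V(0)=V'(0)=0,\quad V''(0)=1 .
\end{equation}
It is positive for $z>0$, since $v\ge\underline v$. Positive constants solve the differential equation, so by uniqueness $V'$ cannot vanish for $z>0$, and $V$ increases. For every $\zeta>0$ we have $|2U(1,\zeta,\cdot)-V|\le2\zeta$, so (\ref{Wb}) forces $V(\infty)=1$.

The function $H(\theta)=-\log(2e^{-2\theta}V(e^\theta))$ is positive and solves (\ref{wave}) with $d=1$, $b=-2$, $c=-1$. As $\theta\to-\infty$, $(H,H')$ tends to the origin, which is a saddle with linearization $H''=2H$. Hence $H\sim Ce^{\sqrt2\,\theta}$, and (ii) follows as for $d\ge3$. \qed

\subsection{Proof of part (iii) of Theorem \ref{T1}}

Now $d=2$ and $b=0$. By (\ref{eqq}), $Z=1-q$ satisfies
$$
Z_\sigma=\rho\,\big(Z\,\DD Z-|\nabla_{s,\omega}Z|^2\big)+O(e^{-4\sigma})\,Z,\qquad\DD=\partial_s^2+\Delta_\omega .
$$
Since $u\le2M_0\le C/t$, we have $Z\le\min(1,Ce^{-2s})$. By (\ref{qbar}), $Z\to1$ as $s\to-\infty$, locally uniformly in $\sigma$.

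Fix a small $\eps$ and then a large $\sigma_0$. Let $A_\pm=1\pm\eps(2-e^{\sigma_0-\sigma})$, $\eps_+=\eps$ and $\eps_-=0$. For $\sigma>\sigma_0$ and $s\le s_\pm$ put
$$
Z^\pm=A_\pm V(z),\qquad z=\eps_\pm+\frac{s_\pm-s}{\sqrt{\sigma-\sigma_0}} .
$$
By (\ref{V}),
$$
Z^\pm_\sigma-\rho\big(Z^\pm Z^\pm_{ss}-(Z_s^\pm)^2\big)=A_\pm'V+\frac{A_\pm V'}{2(\sigma-\sigma_0)}\big((\rho A_\pm-1)z+\eps_\pm\big).
$$
For $\sigma_0$ large we have $\rho A_-\le1\le\rho A_+$, and $|A'_\pm|$ is much larger than $e^{-4\sigma}$. So $Z^+$ is a strict supersolution and $Z^-$ is a strict subsolution.

Choose $s_+$ so that $Z<V(\eps)$ for $s\ge s_+-1$. Choose $s_-$ so that $Z>1-\eps$ for $s\le s_-$ and $\sigma\le\sigma_0+1$. Then $Z^-<Z<Z^+$ holds for $\sigma$ close to $\sigma_0$, at $s=s_\pm$, and near $s=-\infty$. At $s=s_-$ this uses that $Z$ stays positive. So the inequalities hold throughout. Letting $\eps\to0$, we get $Z(\sigma,-z\sqrt\sigma,\omega)\to V(z)$ for $z>0$, uniformly in $\omega$.

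Averaging $u=PZ$ over $\omega$ gives
$$
\frac1{M_2}\int j\big(|p|e^{-z\sqrt\sigma}\big)\,|p|^2f\to V(z),\qquad j(r)=\frac{4(1-J_0(r))}{r^2},
$$
where $J_0$ is the Bessel function. We have $0\le j\le1$, $j(0)=1$ and $j(\infty)=0$. So for any $z'<z<z''$, the factor $j$ lies, up to a uniform $o(1)$, between the indicator functions of $\{\log|p|\le z'\sqrt\sigma\}$ and $\{\log|p|\le z''\sqrt\sigma\}$. Since $V$ is continuous and $2\sqrt\sigma=\sqrt{\log t}$, this proves (\ref{conv2}). The last assertion holds because the limit law has no atom. \qed

\section{The subquadratic case $a=|p-p'|^\gamma$, $0<\gamma<2$}

This section concerns radial solutions of the impulsion equation. Its notation is independent of Section 2. We call a nonzero measure $G$ on $\R^d\setminus\{0\}$ a profile with exponent $\beta$ if $\int\psi f(t)=t^{-1-\gamma\beta}\int\psi(t^\beta p)\,G$ defines a solution. This means that
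\begin{equation}\label{prof}
\frac12\iint\KK_\psi\,G\,G'=\int\big(\beta\,p\cdot\nabla\psi-(1+\gamma\beta)\psi\big)\,G\qquad\hbox{for }\psi\in C_c^2(\R^d\setminus\{0\}).
\end{equation}

\begin{theo}\label{T2}
Let $0<\gamma<2$ and $d\ge2$. Let $f$ be the solution with a radial initial datum such that $M_2>0$ and $M_0+M_{2n}<\infty$, for some integer $n\ge3$.

\smallskip
(i) With $L(t)=(tM_4(t))^{1/(4-\gamma)}$ we have, for $t\ge1$,
$$
M_\alpha(t)\asymp t^{-1}L(t)^{\alpha-\gamma}\quad(\gamma\le\alpha\le2n),\qquad C^{-1}t^{1/(4-\gamma)}\le L(t)\le Ct^{1/(2-\gamma)}.
$$

(ii) There is a radial profile $G$ with $\int(|p|^\gamma+|p|^6)G<\infty$, whose exponent satisfies $\frac1{4-\gamma}\le\beta\le\frac1{2-\gamma}$.

\smallskip
(iii) Let $d\ge3$. There is $\gamma_0(d)>0$ such that the following holds for $\gamma<\gamma_0$. There is a profile $G$ with exponent $\beta$, both independent of $f$, such that for some $\lambda=\lambda(f)>0$ and every continuous $\psi$ with $|\psi|\le C|p|^2$,
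$$
t\,(\lambda t^\beta)^\gamma\int\psi\Big(\frac p{\lambda t^\beta}\Big)f(t)\longrightarrow\int\psi\,G .
$$
\end{theo}

The first two parts rest on the monotonicity of $M_4$. The first inequality in the next lemma is the one in \cite{EM}, here with an explicit constant.

\begin{lem}\label{Lmom}
With $k_0=(2-\gamma)/8$ and $2\le\alpha\le2n$,
$$
M_\gamma'\le-k_0M_\gamma^2,\qquad-C\gamma M_\gamma M_2\le M_2'\le0,\qquad M_4'\ge0,\qquad|M_\alpha'|\le CM_2M_{\alpha+\gamma-2}.
$$
\end{lem}

\pf{Lemma \ref{Lmom}} The last bound follows from (\ref{K}). Let $|p'|\le|p|$, and put $r^2=|p|^2+|p'|^2$, $x=2\,p\cdot p'/r^2$ and $\varrho=2|p||p'|/r^2$. Write $(1\pm x)^{\gamma/2}=S\pm A$, and let $\langle\cdot\rangle$ be the average over the direction of $p'$. Then $1/2\le S\le1$, $S$ decreases with $|x|$, and $A=S\tanh(\frac\gamma2\,{\rm artanh}\,x)$. Since ${\rm artanh}$ is convex on $[0,1)$ and $d\ge2$, it follows that
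\begin{equation}\label{A}
0\le xA\le x^2S,\qquad\langle|A|\rangle\le C\gamma\varrho .
\end{equation}
For $\psi=|p|^\gamma$ we use $r^\gamma\le|p|^\gamma+\frac\gamma2|p'|^\gamma$ and get
$$
\KK_\psi=r^\gamma\big[r^\gamma(S^2-A^2)-S(|p|^\gamma+|p'|^\gamma)\big]\le-r^\gamma S\,(|p|^\gamma+|p'|^\gamma-r^\gamma)\le-2k_0|p|^\gamma|p'|^\gamma .
$$
For $\psi=|p|^2$ we have $\KK_\psi=-r^{2+\gamma}xA$, whose average lies between $-C\gamma|p|^\gamma|p'|^2$ and $0$. For $\psi=|p|^4$,
$$
r^{-4-\gamma}\KK_\psi=S\,(x^2+\varrho^2/2)-2xA\ge S\,(\varrho^2/2-x^2).
$$
Both factors on the right decrease with $|x|$, and $\langle x^2\rangle=\varrho^2/d$. By Chebyshev's integral inequality, the average is at least $\langle S\rangle\,\varrho^2(1/2-1/d)\ge0$. \qed

\subsection{Proof of parts (i) and (ii) of Theorem \ref{T2}}

\step{1. Moments.} Let $m_\alpha=tL^{\gamma-\alpha}M_\alpha$. Then $m_4=1$ and $m_\gamma\le1/k_0$, so $m_2\le C$. For $\alpha\ge6$ we have $m_\alpha=t^{-\theta}M_\alpha M_4^{-1-\theta}$, with $\theta=(\alpha-4)/(4-\gamma)$. Since $M_4$ is nondecreasing,
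\begin{equation}\label{m6}
t\,m_\alpha'\le-\theta m_\alpha+Cm_2\,m_{\alpha+\gamma-2}\le-\tfrac12\theta\,m_\alpha+C_0 .
\end{equation}
The second inequality uses H\"older's inequality and $4\le\alpha+\gamma-2<\alpha$. So $m_{2n}$ is bounded. Since $\log m_\alpha$ is convex in $\alpha$ and $m_4=1$, we get $m_\alpha\asymp1$ on $[\gamma,2n]$. The bounds on $L$ follow from $M_4'\ge0$ and $M_2'\le0$. This proves (i).

\step{2. A fixed point.} For small $h>0$, let $\mathcal C_h$ be the set of nonnegative radial measures supported in $\{|p|\ge h\}$ with
$$
M_\gamma\le1/k_0,\qquad M_4=1,\qquad M_6\le C_* .
$$
Here $C_*$ is a large constant, independent of $h$. This set is nonempty, convex and weakly compact.

We define a map on $\mathcal C_h$ in three stages. First we solve the equation from $t=1$ to $t=1+h$. Then we multiply by a continuous radial cutoff which is $0$ for $|p|\le2h$ and $1$ for $|p|\ge3h$. Finally we take $tL^\gamma$ times the image under $p\mapsto p/L$, where $t=1+h$ and $L^{4-\gamma}=tM_4$ is computed after the cutoff.

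By Lemma \ref{Lmom}, $tM_\gamma\le1/k_0$ on $[1,1+h]$. So (\ref{m6}) applies, and for $C_*\ge4C_0/\theta$ it gives $m_6(1+h)\le C_*(1-\theta h/4+O(h^2))$. The cutoff changes $M_4$ by at most $(3h)^{4-\gamma}/k_0=O(h^2)$, and $L=1+O(h)$. Hence the map sends $\mathcal C_h$ into itself. It is continuous, because solutions with bounded $M_0+M_6$ form a compact family and are determined by their data. By the Schauder--Tychonoff theorem it has a fixed point $G_h$. We call $f_h$ the corresponding solution and $L_h$ the corresponding value of $L$.

\step{3. The limit $h\to0$.} By the moment bounds, along a subsequence $|p|^2G_h$ converges weakly on $\R^d\setminus\{0\}$ to a measure $|p|^2G$, with $M_4(G)=1$, and $(L_h-1)/h$ tends to a number $\beta$. The monotonicity of $M_4$ and $M_2$ gives $L_h^{4-\gamma}\ge1+h-O(h^2)$ and $L_h^{2-\gamma}\le1+h$, hence the bounds on $\beta$.

For $\psi\in C_c^2(\R^d\setminus\{0\})$ and small $h$, the fixed point property reads
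$$
\int\psi\,G_h=(1+h)L_h^\gamma\Big[\int\psi(p/L_h)\,G_h+\frac12\int_1^{1+h}\!\!\iint\KK_{\psi(\cdot/L_h)}\,f_h\,f_h'\,dt\Big].
$$
By (\ref{K}) with $\alpha=4-\gamma$, the function $\KK_\psi/(|p|^2|p'|^2)$ is bounded and continuous. In particular $f_h(t)$ has the same limit as $G_h$, uniformly for $t\in[1,1+h]$. The terms of order $h$ now give (\ref{prof}). \qed

\subsection{Proof of part (iii) of Theorem \ref{T2}}

Let $\sigma=\log t$ and $\ell^{2-\gamma}=tM_2/(2d)$. Define $g(\sigma)$ by $\int\psi\,g=t\ell^\gamma\int\psi(p/\ell)f$, and let $u=\int(1-\cos p\cdot\xi)\,g$. All estimates below hold for large $\sigma$, where how large may depend on the solution. Their constants depend only on $d$. We write $o(1)$ for a quantity which tends to $0$ with $\gamma$, uniformly over solutions.

We have $M_2(g)=2d$. By (\ref{m6}), $\ell\asymp L$ and $M_\gamma(g)+M_6(g)\le C$. Hence $u=|\xi|^2+O(|\xi|^4)$. By Lemma \ref{Lmom}, $\beta(\sigma):=t\ell'/\ell=1/2+O(\gamma)$. Write
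$$
|p|^\gamma=\int(1-\cos p\cdot\eta)\,\Pi(\eta)\,d\eta,\qquad \Pi=c_\gamma|\eta|^{-d-\gamma},\quad 0<c_\gamma\le C\gamma .
$$
The equation becomes $u_\sigma=(1+\gamma\beta)u-\beta\,\xi\cdot\nabla u+\mathcal B$, where
\begin{align}
\mathcal B&=-\frac12\iint|p-p'|^\gamma(1-e^{ip\cdot\xi})(1-e^{ip'\cdot\xi})\,g\,g'\label{B1}\\
&=\frac12\int\big[(u(\xi+\eta)-u(\eta))(u(\xi-\eta)-u(\eta))-u(\xi)^2\big]\,\Pi(\eta)\,d\eta .\label{B2}
\end{align}

\step{1. Every solution approaches the profile of the constant rate.} This profile is an absolutely continuous measure $g_*$ with $M_0(g_*)=2$ and transform $u_*=2|\xi|^2/(2+|\xi|^2)$.

In (\ref{B1}), the product of the sines contributes $O(\gamma)|\xi|^2$, by (\ref{A}). In the other term we use $\big||v|^\gamma-1\big|\le\gamma(|v|+|v|^{-1})$ and $\langle|p-p'|^{-1}\rangle\le1/\max(|p|,|p'|)$. This gives $\mathcal B=-u^2/2+O(\gamma)$, locally uniformly in $\xi$.

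Consequently, as $\gamma\to0$, every limit of late time translates of $u$ solves $u_\sigma+\frac12\xi\cdot\nabla u=u-\frac12u^2$ for all $\sigma\in\R$. Along a characteristic $\xi=\xi_0e^{\sigma/2}$ this is the logistic equation, with $u\sim|\xi_0|^2e^\sigma$ as $\sigma\to-\infty$. So the limit is $u_*$. By Ascoli's theorem, $u=u_*+o(1)$ locally uniformly. Thus $|p|^2g$ is weakly close to $|p|^2g_*$.

We must also control the small particles. Fix $\eps>0$ and let $n_\eps=\int_{|p|>\eps}g$, which is close to $2$ when $\eps$ and then $\gamma$ are small. Since $|p|^\gamma$ is subharmonic, $\langle|p-p'|^\gamma\rangle\ge\max(|p|,|p'|)^\gamma$. Therefore
$$
\frac d{d\sigma}M_0(g)\le(1+\gamma\beta)M_0(g)-\eps^\gamma\big(n_\eps M_0(g)-\tfrac12n_\eps^2\big).
$$
This gives $M_0(g)\le2+o(1)$, so $g$ is weakly close to $g_*$ on all of $\R^d$.

The transform of the uniform measure on the unit sphere, and its derivatives, are $O(1/|\xi|)$ because $d\ge3$. Since $g$ is radial, we obtain on all of $\R^d$
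\begin{equation}\label{close}
\|u-u_*\|_{C^3}=o(1),\qquad|\xi\cdot\nabla u|\le C,\qquad\int|p|^\gamma(1-\cos p\cdot\xi)\,g=u_*+o(1).
\end{equation}
In particular $u\asymp\min(1,|\xi|^2)$. Also, $u-2$ and its derivatives up to order three are bounded by $o(1)+C/(1+|\xi|)$. We shall combine this with the following bounds, valid for fixed $c_0>0$ and $j\ge1$, uniformly in $\xi$:
\begin{equation}\label{Pi}
\int_{|\eta|>c_0}\Pi\le C,\qquad\int_{|\eta|>c_0}\frac{\Pi}{1+|\eta-\xi|}\le C\gamma,\qquad\int_{|\eta|<R}|\eta|^j\,\Pi\le C\gamma R^{j-\gamma}.
\end{equation}

\step{2. The equation for a difference.} Let $w=u_1-u_2$ for two solutions, and let a tilde denote half sums. Put $k(\eta)=\tilde u(\xi-\eta)-\tilde u(\eta)$ and $D(\xi)=\int|p|^\gamma(1-\cos p\cdot\xi)\,\tilde g$. Since $\int(k-\tilde u(\xi))\Pi=-D$, formula (\ref{B2}) gives
\begin{align*}
w_\sigma={}&(1+\gamma\tilde\beta-D)\,w-\tilde\beta\,\xi\cdot\nabla w+\int\big(w(\xi+\eta)-w(\xi)-w(\eta)\big)k\,\Pi\\
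&+(\beta_1-\beta_2)(\gamma\tilde u-\xi\cdot\nabla\tilde u).
\end{align*}
Fix $c_0$ so small that $k\ge0$ on the ball $B_\xi=\{|\eta|\le c_0\min(1,|\xi|)\}$. We write $w_\sigma=\mathcal Aw+\mathcal R$, with
$$
\mathcal Aw=(1+\gamma\tilde\beta-D)\,w-\tilde\beta\,\xi\cdot\nabla w+\int_{B_\xi}\big(w(\xi+\eta)-w(\xi)\big)k\,\Pi .
$$
This operator obeys the maximum principle for bounded functions, since $k\ge0$ on $B_\xi$ and $\mathcal A(1+|\xi|^2)\le C(1+|\xi|^2)$.

Let $\Omega=u_*^{3/2}$ and $\|w\|=\sup|w|/\Omega$. We have $\|w\|\le C$, because $w=O(\min(1,|\xi|^4))$. From $\xi\cdot\nabla u_*=2u_*-u_*^2$, (\ref{close}) and (\ref{Pi}) we get
\begin{equation}\label{Om}
\mathcal A\Omega=\big(-\tfrac12-\tfrac14u_*+o(1)\big)\Omega\le-\tfrac13\Omega .
\end{equation}

\step{3. The remainder.} We claim that
\begin{equation}\label{rem}
|\beta_1-\beta_2|\le o(1)\|w\|,\qquad|\mathcal R|\le o(1)\|w\|\,\Omega .
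\end{equation}
Let first $|\xi|\le1$. For $|\eta|\le6|\xi|$ we have $|k|\le C|\xi|^2$, so this region contributes $O(\gamma)\|w\||\xi|^{5-\gamma}$ to $\mathcal R$. By the mean value theorem and (\ref{Pi}), $\int_{|\eta|>6|\xi|}|k|\,\Pi=o(1)$, which takes care of the term with $w(\xi)$. In the term with $w(\xi+\eta)$ we change $\eta$ into $\eta-\xi$. Up to another error $O(\gamma)\|w\||\xi|^{5-\gamma}$, the integral that remains is
$$
\int_{|\eta|>6|\xi|}w(\eta)\,\big[(k\Pi)(\eta-\xi)-(k\Pi)(\eta)\big]\,d\eta .
$$
By Taylor's formula in $\xi$, the bracket equals
$$
\xi\cdot\nabla\big(\Pi\;\xi\cdot\nabla\tilde u\big)(\eta)+O(|\xi|^3)\,\big(o(1)+|\eta|^{-1}\big)\,\Pi(\eta).
$$
The second term contributes $o(1)\|w\||\xi|^3$, by (\ref{Pi}). In the first term we extend the integral to $\R^d$, again at a cost $O(\gamma)\|w\||\xi|^{5-\gamma}$. By radial symmetry it then equals $\Lambda|\xi|^2$, where $\Lambda=\frac1d\int w\,{\rm div}(\Pi\nabla\tilde u)=o(1)\|w\|$. Thus
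$$
\mathcal R=\big(\Lambda-(2-\gamma)(\beta_1-\beta_2)\big)|\xi|^2+O\big(|\beta_1-\beta_2||\xi|^4\big)+o(1)\|w\||\xi|^3 .
$$
Since $M_2(g_1)=M_2(g_2)$ at all times, $\mathcal R/|\xi|^2\to0$ as $\xi\to0$. So the coefficient of $|\xi|^2$ vanishes. This proves the first bound in (\ref{rem}), and the second one for $|\xi|\le1$.

For $|\xi|\ge1$, the integrals in $\mathcal R$ are bounded by $C\|w\|\big(\int_{|\eta|<c_0}|\eta|^3\Pi+\int_{|\eta|>c_0}|k|\Pi\big)$. This is $o(1)\|w\|$ by (\ref{Pi}), because $|k|\le|\tilde u(\xi-\eta)-2|+|\tilde u(\eta)-2|$. The remaining term is $O(|\beta_1-\beta_2|)$ by (\ref{close}). This completes the proof of (\ref{rem}).

\step{4. Conclusion.} By (\ref{Om}), (\ref{rem}) and the maximum principle,
$$
\|w(\sigma)\|\le e^{-(\sigma-\sigma_0)/3}\|w(\sigma_0)\|+o(1)\sup_{[\sigma_0,\sigma]}\|w\| .
$$
For small $\gamma$ this gives $\sup_{[\sigma_0,\sigma_0+1]}\|w\|\le2\|w(\sigma_0)\|$, and then $\|w(\sigma_0+1)\|\le e^{-1/4}\|w(\sigma_0)\|$. So $\|w\|$ and $|\beta_1-\beta_2|$ are $O(e^{-\sigma/4})$.

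The equation for $u$ is autonomous, so we may take for $u_2$ any forward time translate of $u_1$. This shows that $u(\sigma)$ and $\beta(\sigma)$ converge exponentially fast. Taking two different solutions shows that the limits do not depend on $f$. Call $\beta$ the limit of $\beta(\sigma)$. Then $\ell\sim\lambda t^\beta$ for some $\lambda>0$, and $|p|^2g$ converges weakly to a measure $|p|^2G$ with $M_2(G)=2d$. Passing to the limit in the equation for $g$, as in the proof of (ii), gives (\ref{prof}). \qed

\end{document}
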